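\documentclass[prl,twocolumn,english,floatfix]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Locating both boundaries of the bond order wave in open ionic Hubbard chains by superlattice modulation spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superlattice modulation couples to the bond order wave of the ionic Hubbard chain, but its known signatures
do not locate the Kosterlitz-Thouless transition at which this phase ends. We derive the universal
absorption spectra of an open chain of $L$ sites at both boundaries of the phase and obtain a parameter-free criterion for each.
Near the Ising transition, the second absorption line is a doublet with intensity ratio $27^2:55^2$, whose
components cross at the critical point and nowhere else. Near the Kosterlitz-Thouless transition, the ratios of the
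line frequencies are independent of the marginal coupling to first order. We find the ratios of all line
intensities in closed form to that order. The ratio of the first two is $50/49$ at the transition,
smaller in the bond order wave and larger in the Mott insulator. Applied to a single chain, the two criteria
have finite-size errors of order $L^{-3}$ and $L^{-2}$. The signatures used previously with this probe give
$L^{-1}$ and $1/\ln L$.
\end{abstract}

\maketitle

When two mechanisms localize electrons in incompatible ways, the resulting insulators can be separated by a third phase
with an order of its own. The neutral to ionic transition of mixed-stack organic salts is a classic setting for this
competition~\cite{Torrance,Nagaosa}. An alternating potential favors pairs of electrons on every second molecule,
while the Coulomb repulsion favors one electron on each. Where the two nearly balance, the electrons can
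dimerize spontaneously. To establish this narrow intermediate phase in a finite sample, one has to
resolve two distinct transitions.

The minimal description is the half-filled ionic Hubbard chain, with hopping $J$, repulsion $U$ and staggered potential $\Delta$,
\begin{align*}
\hat H_0={}&-J\sum_{j=1,\sigma}^{L-1}(c^\dag_{j\sigma}c_{j+1\sigma}+\text{h.c.})
+U\sum_{j=1}^L n_{j\uparrow}n_{j\downarrow}\\
&+\frac{\Delta}{2}\sum_{j=1,\sigma}^L(-1)^jn_{j\sigma}.
\end{align*}
Fabrizio, Gogolin and Nersesyan~\cite{FGN} predicted an Ising transition at $U_{c1}$ from the band insulator to a
bond order wave, with order parameter
\begin{equation*}
\hat B=\sum_{j=1,\sigma}^{L-1}(-1)^j(c^\dag_{j\sigma}c_{j+1\sigma}+\text{h.c.}),
\end{equation*}
and a Kosterlitz-Thouless (KT) transition at $U_{c2}>U_{c1}$ to the Mott insulator. Numerical work supports this
picture~\cite{Torio,Manmana,Otsuka,Tincani}. Because the spin gap opens exponentially slowly, $U_{c2}$ is best computed
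from the crossing of a singlet and a triplet level on a ring~\cite{Okamoto,Torio,Otsuka}. A spin-independent probe
cannot see this crossing.

Ultracold fermions realize the model~\cite{Messer}, and Loida \emph{et al.}~\cite{Loida} proposed to probe it by
modulating the superlattice. They predicted an absorption diverging as $\omega^{-3/4}$ at $U_{c1}$ and a two-soliton
threshold below $U_{c2}$. The threshold indicates that the KT point is near, but it emerges from the level spacing only
when $U_{c2}-U$ exceeds a scale of order $1/\ln L$.
Modulation spectroscopy has since resolved the conformal frequency ratios $2:4:6:8$ in open Rydberg
chains~\cite{Sun}. As we shall see, these ratios occur at $U_{c1}$, at $U_{c2}$ and throughout the Mott phase, so
more information is needed here. For open XXZ chains, Bohrdt \emph{et al.}~\cite{Bohrdt} obtained the weights of the spin
structure factor level by level from a recursion, and left open the corrections due to the marginal coupling at the
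isotropic point. Such corrections have been derived for the energies of open chains~\cite{AffleckQin} and for the
asymptotic decay of boundary correlations~\cite{AffleckQin,Schneider}.

We show here that superlattice modulation of one open chain locates both transitions.
At $U_{c1}$ we find all transition amplitudes and identify a crossing of two bright lines,
Eqs.~(\ref{eq:isingratio}) and (\ref{eq:split}). Our main result, Eq.~(\ref{eq:main}), gives
all relative intensities near $U_{c2}$ in closed form, including the marginal correction.
The sign of this correction distinguishes the bond order wave from the Mott insulator
even when the spin correlation length is exponentially larger than the chain.
Like Ref.~\cite{Loida}, we take the low-energy theories of Ref.~\cite{FGN} as our starting point.
The results are analytical consequences of these theories. They apply when $L$ is large compared with the
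correlation length of the sector, spin or charge, that remains gapped.

We set $\hbar$, $k_B$ and the lattice spacing to one and take $L$ even. Under a weak modulation
$A\sin(\omega t)\hat B$, the chain absorbs energy at the rate
\begin{equation*}
\overline{dE/dt}=\frac{\pi}{2}A^2\omega\sum_n|\langle n|\hat B|0\rangle|^2\,\delta(\omega-E_n+E_0).
\end{equation*}
The intensity $I_k$ of the $k$th line is this rate integrated over the line.
At either transition, $\hat B\propto\int_0^L\varphi\,dx$, where $\varphi$ is a primary field of dimension $X=1/8$ at $U_{c1}$ and
$X=1/2$ at $U_{c2}$~\cite{FGN}.
The reflection $j\to L+1-j$, combined with $c_{j\sigma}\to(-1)^jc^\dag_{j\sigma}$, preserves $\hat H_0$ and $\hat B$.
The two ends therefore favor the same dimerization, and
$\langle\varphi\rangle\propto(L\sin\theta)^{-X}$ with $\theta=\pi x/L$~\cite{CFT}.
We measure matrix elements of $\hat B$ in units of the integral of this profile, which scales as $L^{1-X}$.
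They then equal $\av{\langle n|\varphi|0\rangle/\langle\varphi\rangle}$, where $\av{\cdot}$ is the normalized average over
$0<\theta<\pi$ with weight $\sin^{-X}\theta$. Its moments are beta integrals,
\begin{equation}
\av{\cos2k\theta}=\frac{(X/2)_k}{(1-X/2)_k},\label{eq:mom}
\end{equation}
with $(y)_k=\Gamma(y+k)/\Gamma(y)$.

We begin with the Ising point. An open end breaks site inversion and so acts as a boundary field on the order parameter.
This field is relevant and drives both ends to the same fixed boundary condition. The states then contain an even number of free
fermions with energies $\pi u(j+\frac12)/L$, $j\ge0$, where $u$ is the velocity~\cite{Cardy}.
The amplitude to create the fermions $j$ and $l$ is $\av{F_{jl}}$, with
\begin{equation}
F_{jl}=\frac{\sin^2\theta}{j+l+1}\,\big(P_j'P_l-P_jP_l'\big),\label{eq:F}
\end{equation}
where the Legendre polynomials $P_j$ are evaluated at $\cos\theta$.
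By Wick's theorem, the amplitudes for more fermions are averages of Pfaffians of $F$.

To derive Eq.~(\ref{eq:F}), map the strip to the half plane, so that $\varphi$ sits at $e^{i\theta}$ and its image at
$e^{-i\theta}$. The standard correlator of two fermions with two spin fields~\cite{CFT} reads
\begin{equation*}
\frac{\langle\psi(1/\zeta)\psi(1/\eta)\varphi\rangle}{\langle\varphi\rangle}
=\frac{\cos(\alpha_\zeta-\alpha_\eta)}{1/\zeta-1/\eta},\quad
e^{i\alpha_\zeta}=\frac{1-\zeta e^{-i\theta}}{R_\zeta},
\end{equation*}
with $R_\zeta^2=1-2\zeta\cos\theta+\zeta^2$. Subtracting the vacuum contraction and expanding in modes gives
\begin{equation*}
\sum_{j,l}F_{jl}\zeta^j\eta^l=\frac{1-\cos(\alpha_\zeta-\alpha_\eta)}{\zeta-\eta}.
\end{equation*}
Now apply $1+\zeta\partial_\zeta+\eta\partial_\eta$. We have $\partial_\zeta\alpha_\zeta=\sin\theta/R_\zeta^2$ and
$\sin(\alpha_\zeta-\alpha_\eta)=(\zeta-\eta)\sin\theta/(R_\zeta R_\eta)$, so the right side becomes
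$\sin^2\theta\,(\zeta R_\zeta^{-3}R_\eta^{-1}-\eta R_\zeta^{-1}R_\eta^{-3})$.
The expansions $R_\zeta^{-1}=\sum_jP_j\zeta^j$ and $\zeta R_\zeta^{-3}=\sum_jP'_j\zeta^j$ yield Eq.~(\ref{eq:F}).

Odd levels are dark by reflection symmetry, so the lines lie at $\Omega_k=2\pi uk/L$, $k\ge1$.
The first is the state $(j,l)=(1,0)$. The second consists of $(3,0)$ and $(2,1)$. For these states,
\begin{gather*}
F_{10}=\tfrac12\sin^2\theta,\qquad F_{30}=\tfrac18\sin^2\theta\,(15\cos^2\theta-3),\\
F_{21}=\tfrac18\sin^2\theta\,(3\cos^2\theta+1).
\end{gather*}
At $X=1/8$, Eq.~(\ref{eq:mom}) gives $\av{\sin^2\theta\cos^2\theta}=\frac{8}{31}\av{\sin^2\theta}$. Hence
\begin{equation}
\frac{I_{(3,0)}}{I_1}=2\Big(\frac{27}{124}\Big)^2,\qquad
\frac{I_{(2,1)}}{I_1}=2\Big(\frac{55}{124}\Big)^2,\label{eq:isingratio}
\end{equation}
and $I_2/I_1=1877/3844\approx0.488$. Both components are bright, unlike under the global modulation of Ref.~\cite{Sun},
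which couples strongly to only one state of each degenerate level.

This changes the interpretation of the data of Ref.~\cite{Loida}. The frequencies $4\pi u(n+\frac1{16})/L$ used there
are those of a ring, whereas the simulated chains were open. The peak labeled $n=1$ should be the lowest line,
with no $n=0$ line below it. Its position, $0.098J$ for $L=128$, then gives $u\approx2J$ rather than $0.94J$, up to
the detuning of the simulated point from $U_{c1}$. The observed growth of the peak with $L$ does not
distinguish the two geometries, since $I_1\propto L^{3/4}$ in both.

Away from $U_{c1}$ the fermions acquire a mass $m\propto U-U_{c1}$, positive in the bond order wave, and the second line splits by
\begin{equation}
\Omega_{(3,0)}-\Omega_{(2,1)}=\frac{128}{105\pi}\,m+O(m^2L/u).\label{eq:split}
\end{equation}
Moreover, the splitting has the sign of $m$ for every value of $M=mL/u$. The weak component thus passes from
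below to above the strong one at $U_{c1}$, and there is no other crossing in the scaling region.

To show this, we measure energies in units of $u/L$. Fixed ends are dual to free ends with the two phases exchanged,
and the solution of the open Ising chain~\cite{Pfeuty} gives the fermion energies
$\epsilon=\sqrt{p^2+M^2}$ with $p\cot p=-M$. Equivalently, $\epsilon=|p/\sin p|$. For real $p>0$ the condition is
\begin{equation*}
N(\epsilon_j)=\pi(j+1),\qquad N(\epsilon)=p+\arccos(M/\epsilon).
\end{equation*}
The splitting is $(\epsilon_3-\epsilon_2)-(\epsilon_1-\epsilon_0)$. At small $M$ one finds
$\epsilon_j\simeq\pi(j+\frac12)+M/[\pi(j+\frac12)]$, which gives Eq.~(\ref{eq:split}).
In general $N'=(\epsilon^2+M)/(\epsilon p)$, and with $y=\epsilon^2$,
\begin{equation*}
\frac{d\ln N'^2}{dy}=-M\,\frac{(2+M)y-M^2}{y(y+M)(y-M^2)}.
\end{equation*}
For $M>-1$ all roots are real and obey $y>\max(1,M^2)$. There $N'$ and the fraction are positive.
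The spacings $\epsilon_{j+1}-\epsilon_j$ therefore increase with $j$ for $M>0$ and decrease for $-1<M<0$.
For $M\le-1$ the lowest root is imaginary or zero, so $\epsilon_0\le1$. The next lies in $(\pi,3\pi/2)$, where
$|p/\sin p|>4.6$. Finally,
\begin{equation*}
N'^2=1-\frac1y+\frac{(1+M)^2}{p^2}
\end{equation*}
and $\epsilon_2>2\pi$ give $\epsilon_3-\epsilon_2<3.2$. Since $\epsilon_1-\epsilon_0>3.6$, the splitting is again negative.

We now turn to the KT transition. Below the charge gap, the chain is described by the $SU(2)_1$ Wess-Zumino-Witten model with
velocity $v$, perturbed by the product of its chiral spin currents~\cite{FGN,AGSZ},
\begin{equation*}
\hat V=-2\pi v\lambda\sum_{a=x,y,z}\int_0^L\mathcal J^a_L\mathcal J^a_R\,dx .
\end{equation*}
The coupling vanishes linearly at $U_{c2}$ and flows as $d\lambda/d\ln L=-\lambda^2$. It is positive in the Mott insulator
and negative in the bond order wave. From here on, $\lambda$ denotes its value at the scale $L$.
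To first order in $\lambda$, the lines remain at $\Omega_k=2\pi vk/L$, and their intensities obey
\begin{equation}
\frac{I_{k+1}}{I_k}=\Big[1+\frac{1}{k(4k+3)^2}\Big]\big[1+\gamma_k\lambda+O(\lambda^2)\big]\label{eq:main}
\end{equation}
for every $k\ge1$. With $a_k=(\frac14)_k/(\frac34)_k$, the slopes are
\begin{equation}
\gamma_k=\frac{3}{2k+1}+\frac{3(2k+1)\big[(a_ka_{k+1})^{-1}-3\big]}{4k(k+1)(4k+1)(4k+3)}.\label{eq:gamma}
\end{equation}
The first two ratios are
\begin{equation*}
\frac{I_2}{I_1}\simeq\frac{50}{49}\Big(1+\frac{229}{175}\lambda\Big),\quad
\frac{I_3}{I_2}\simeq\frac{243}{242}\Big(1+\frac{71}{99}\lambda\Big).
\end{equation*}
All $\gamma_k$ are positive, because $a_ka_{k+1}<1/3$. Relative to the nearly flat ladder at $U_{c2}$,
the intensities thus fall with $k$ in the bond order wave and rise in the Mott insulator.
The first ratio measures $\lambda$, and each further ratio tests the theory without a free parameter.
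The exact critical ratios are needed because curves for different $L$ touch at $U_{c2}$ without crossing,
the flow of $\lambda$ being quadratic.

The ladder of frequencies alone does not identify the phase. The lowest triplet of an open chain lies at
$\Delta_s\simeq(\pi v/L)(1-\lambda)$~\cite{AffleckQin}, so the lines are close to even multiples of $\Delta_s$ on both
sides of $U_{c2}$. Absorption near multiples of $\Delta_s$, as found in Ref.~\cite{Loida} for $U=52J$, $\Delta=50J$ and $L=64$,
therefore does not by itself imply a soliton mass.

The derivation of Eq.~(\ref{eq:main}) has three steps. The first reduces the problem to a free boson.
The ground state is a singlet and $\hat B$ is a spin scalar. First-order perturbation theory for the spectrum
therefore involves only matrix elements of $\hat V$ between singlets. By rotational invariance, the three values of $a$
contribute equally to these. To this order we may replace $\hat V$ by three times its $a=z$ term, which is quadratic in the
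spin boson $\Phi$. It only changes the Luttinger parameter, so that $\varphi\propto\cos\Phi$ has the dimension
\begin{equation*}
X=\tfrac12+\delta,\qquad\delta=\tfrac34\lambda .
\end{equation*}
This is the known bulk anomalous dimension~\cite{AGSZ}. The argument shows that the same shift gives the
entire first-order correction to the singlet response of a finite chain.

For open ends, the mode expansion is~\cite{EggertAffleck,Bohrdt}
\begin{equation*}
\Phi=2S^z\theta+2\sqrt X\sum_{n\ge1}\frac{\sin n\theta}{\sqrt n}\,(b_n+b_n^\dag),
\end{equation*}
where $S^z$ is the total spin projection. The mode energies $\pi vn/L$ do not depend on $X$, and odd levels are again dark.
This proves the statement about the frequencies.
Let $w_k$ be the sum of the squared amplitudes in line $k$, so that $I_k\propto kw_k$. Let $t>0$ be imaginary time in units
of $L/\pi v$, and $q=e^{-t}$. Wick's theorem gives
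\begin{gather}
G\equiv\sum_{k\ge1}w_kq^{2k}=\av{f(\kappa)},\quad f=\cosh(2X\kappa)-1,\label{eq:G}\\
\kappa=2\sum_{n\ge1}\frac{q^n}{n}\sin n\theta_1\sin n\theta_2,\nonumber
\end{gather}
where $\theta_1$ and $\theta_2$ are averaged independently.

The second step is a differential equation for $G$. Write $z=\cosh t$, $x_i=\cos\theta_i$, $s_i=\sin\theta_i$ and
\begin{align*}
Q&=[z-\cos(\theta_1+\theta_2)][z-\cos(\theta_1-\theta_2)]\\
&=z^2-1+x_1^2+x_2^2-2zx_1x_2 .
\end{align*}
The first factor of $Q$ divided by the second is $e^{4\kappa}$. Hence
\begin{align*}
\cosh\kappa&=\frac{z-x_1x_2}{\sqrt Q},&\sinh\kappa&=\frac{s_1s_2}{\sqrt Q},\\
\partial_t\kappa&=-\frac{s_1s_2\sinh t}{Q},&\partial_{\theta_1}\kappa&=\frac{s_2(zx_1-x_2)}{Q}.
\end{align*}
Define $\mathcal D=\partial_t^2+\coth t\,\partial_t$, and note that
$s_1^2\partial_{x_1}^2=\partial_{\theta_1}^2-\cot\theta_1\,\partial_{\theta_1}$.
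Since $\kappa$ is harmonic in $(t,\theta_1)$, the chain rule gives
\begin{equation*}
(\mathcal D+s_1^2\partial_{x_1}^2)f=\frac{f''\sinh^2\kappa-f'\sinh\kappa\cosh\kappa}{s_1^2}.
\end{equation*}
We average this identity and integrate twice by parts in $x_1$, with the measure $s_1^{-1-X}dx_1$.
There are no boundary terms, because $f=O(s_1^2)$ and $X<1$. This gives
\begin{equation*}
\av{s_1^2\partial_{x_1}^2f}=X(1-X)G-(1-X^2)\av{f/s_1^2}.
\end{equation*}
Inserting $f=\cosh\kappa-1+2\delta\kappa\sinh\kappa+O(\delta^2)$, we obtain to first order
\begin{equation}
(\mathcal D+\tfrac14)G=(\tfrac34-\delta)Y_1+2\delta Y_2-\tfrac12\delta Y_3,\label{eq:ode}
\end{equation}
where
\begin{gather*}
Y_1=\av{(\cosh\kappa-1)/s_1^2},\\
Y_2=\av{\sinh^2\kappa\cosh\kappa/s_1^2},\qquad Y_3=\av{\kappa\sinh\kappa/s_1^2}.
\end{gather*}

The third step evaluates these averages with the change of variables
\begin{equation*}
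\tilde x_1=\frac{zx_1-x_2}{\sqrt Q},\qquad\tilde x_2=\frac{x_1-zx_2}{\sqrt Q}.
\end{equation*}
With $r=Q/\sinh^2t$, substitution gives $\tilde s_i^2=s_i^2/r$ and $\tilde r=1/r$. It follows that $\tilde\kappa=\kappa$ and that
the map is an involution of the square $|x_i|<1$. Its Jacobian has modulus $r^{-2}$. For any integrable $h$, therefore,
\begin{equation*}
\av{h(x_1,x_2)}=\av{r^{X-1}h(\tilde x_1,\tilde x_2)}.
\end{equation*}
At $X=1/2$ this removes the square roots. We apply it to $-\partial_tY_1=\sinh t\,\av{s_2^2Q^{-3/2}}$, and to
$Y_2$ and $Y_3$, which are needed only at $\delta=0$:
\begin{gather}
-\partial_tY_1=\frac{\av{s_2^2\,r^\delta}}{\sinh^2t},\nonumber\\
Y_2=\frac{\av{s_2^2\,\partial_t\ln Q}}{2\sinh^2t},\qquad
Y_3=\frac{\av{\kappa s_2/s_1}}{\sinh t}.\label{eq:Y}
\end{gather}
To first order in $\delta$ the averages now factorize term by term, by the series for $\kappa$ and
\begin{equation*}
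\ln(4Q)=2t-4\sum_{n\ge1}\frac{q^n}{n}\cos n\theta_1\cos n\theta_2 .
\end{equation*}
At $X=1/2$, Eq.~(\ref{eq:mom}) reads $\av{\cos2k\theta}=a_k$, with $(4k+3)a_{k+1}=(4k+1)a_k$.
From this recurrence one finds, directly or by induction,
\begin{gather*}
d_k\equiv\av{\sin^2\theta\cos2k\theta}=-3a_k/(16k^2-9),\\
\tfrac13+2\sum_{i=1}^ka_id_i=(2k+1)a_ka_{k+1},\\
\av{\sin[(2k+1)\theta]/\sin\theta}=(4k+1)a_k,\\
\av{\sin[(2k+1)\theta]\sin\theta}=a_k/(4k+3).
\end{gather*}

Let $[Y]_k$ be the coefficient of $q^{2k+2}$ in $4(1-q^2)Y$, for $k\ge1$. The second line of Eq.~(\ref{eq:Y}) gives
\begin{equation*}
[Y_2]_k=16(2k+1)a_ka_{k+1},\qquad[Y_3]_k=\frac{16a_ka_{k+1}}{2k+1}.
\end{equation*}
In the first line, $\av{s_2^2r^\delta}=\sum_{i\ge0}e_iq^{2i}$ with $e_i=2\delta(\frac13-a_id_i)/i$ for $i\ge1$.
Integrating from $t=\infty$, where $Y_1=0$, we find that the coefficient of $q^{2k}$ in $Y_1$ is
$2\sum_{i=0}^k(1-i/k)e_i$. Thus
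\begin{equation*}
[Y_1]_k=\frac{8\sum_{i=1}^kie_i}{k(k+1)}=\frac{8\delta(2k+1)(\frac13-a_ka_{k+1})}{k(k+1)}.
\end{equation*}
On the left of Eq.~(\ref{eq:ode}), the operator $4(1-q^2)(\mathcal D+\frac14)$ maps $q^{2k}$ to
$(4k-1)^2q^{2k}-(4k+1)^2q^{2k+2}$. Collecting terms,
\begin{multline}
(4k+3)^2w_{k+1}-(4k+1)^2w_k\\
=8\delta\,\frac{(4k+1)(4k+3)}{2k+1}\,a_ka_{k+1}\\
+2\delta\,\frac{(2k+1)(1-3a_ka_{k+1})}{k(k+1)}.\label{eq:rec}
\end{multline}
Equation~(\ref{eq:G}) gives $w_1=8X^2\av{\sin^2\theta}^2$, which is $2/9$ at $\delta=0$. The weights at the KT point are therefore
\begin{equation}
w_k=2a_k^2=2\left[\frac{\Gamma(\frac34)\,\Gamma(k+\frac14)}{\Gamma(\frac14)\,\Gamma(k+\frac34)}\right]^2 .
\end{equation}
Finally, divide Eq.~(\ref{eq:rec}) by $(4k+1)^2w_k$, which equals $2(4k+1)(4k+3)a_ka_{k+1}$ at $\delta=0$.
Since $(k+1)(4k+1)^2=k(4k+3)^2+1$, this yields Eqs.~(\ref{eq:main}) and (\ref{eq:gamma}).

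There are two independent checks. Expanding Eq.~(\ref{eq:G}) directly to order $q^4$ gives
\begin{equation*}
\frac{w_2}{w_1}=\frac{12+2X^2+4X^2(3-X)^2}{3(4-X)^2}.
\end{equation*}
At $X=1/2$ this equals $25/49$, and its logarithmic derivative is $916/525=\frac43\gamma_1$, as required.
At large $k$, $\gamma_k\simeq3/(2k)$ reproduces the bulk absorption $\omega^{2X-1}$.

We next determine how accurately the two criteria locate the transitions, by power counting in the irrelevant
operators and up to logarithms. At both critical points the boundary operators belong to the identity sector. The leading
one allowed by symmetry is the stress tensor, of dimension two. To first order it only displaces the ends of the chain~\cite{Liu}.
It therefore neither splits the doublet nor changes a critical intensity ratio.
At second order it gives relative corrections $O(L^{-2})$, as do the leading irrelevant bulk operators, which have dimension four.
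The subleading parts of $\hat B$ contribute at relative order $L^{-2}$ in the bulk and $L^{X-3}$ at the ends.
Equation~(\ref{eq:split}) is thus corrected by $O(L^{-3})$, the scale on which the two components may also mix.
Equation~(\ref{eq:main}) at $\lambda=0$ is corrected by $O(L^{-2})$.
Both $m$ and $\lambda$ vanish linearly in $U$. Hence the interaction $U_1$ at which the doublet closes, and the interaction $U_2$
at which $I_2/I_1=50/49$, satisfy
\begin{equation}
U_1=U_{c1}+O(L^{-3}),\qquad U_2=U_{c2}+O(L^{-2}).
\end{equation}
For comparison, the maximum of $\partial|\langle\hat B\rangle|/\partial U$ used in Ref.~\cite{Loida} approaches $U_{c1}$ as $L^{-1}$,
and the soliton threshold resolves $U_{c2}$ to order $1/\ln L$. The intensity ratio converges with the same power as the numerical
singlet-triplet crossing on a ring~\cite{Okamoto}, but needs only the spin-independent response of an open chain.

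An experiment must resolve the lines, and it requires box confinement, because a potential gradient acts like a
static dimerization. It also requires a temperature $T$ below the level spacing. The leading thermal correction at $U_{c2}$
comes from the lowest triplet, whose three members absorb equally. For $S^z=1$, the zero mode of $\Phi$ replaces
$\cosh\kappa$ in Eq.~(\ref{eq:G}) by
\begin{equation*}
\cos2\theta_1\cos2\theta_2\cosh\kappa+\sin2\theta_1\sin2\theta_2\sinh\kappa .
\end{equation*}
We expand to order $q^4$ and use $(a_1,a_2,a_3)=(77,55,45)/231$. The first two weights of the triplet are
$82/21^2$ and $6418/231^2$, compared with $98/21^2$ and $6050/231^2$ for the ground state.
To leading order, $I_2/I_1$ is therefore multiplied by
\begin{equation*}
1+3\Big(\frac{6418}{6050}-\frac{82}{98}\Big)e^{-\Delta_s/T}\approx1+0.67\,e^{-\Delta_s/T}.
\end{equation*}
At $T=\Delta_s/4$ this shifts the inferred $\lambda$ by about $0.01$.

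In summary, the lowest absorption lines of an open ionic Hubbard chain locate both boundaries of the bond order wave.
A bright doublet closes at the Ising transition, and the ratio of the first two intensities passes through $50/49$ at the KT transition.
Neither criterion requires a velocity, a calibration of the modulation amplitude, or a resolved bulk spin gap.
The prefactors of the finite-size errors are not universal, and we have not computed them for the lattice model.
Equation~(\ref{eq:main}) relies only on the $SU(2)_1$ theory, so it also applies to the dimerization transition of
frustrated spin-$\frac12$ chains.

\end{document}
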